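# The decoherence limit of the strong coupling regime of Cavity Quantum Electrodynamics: photon counting, QND measurement and the quantum phase gate

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Quantum Non-Demolition (QND) measurement and the phase gate of cavity QED were first demonstrated with a single photon. We determine how far they can be extended before photon loss defeats them. An atom couples with strength $g_0$ to a mode of decay rate $\kappa$, and may be assisted by arbitrary pulses, measurements, feedback and a perfect quantum memory. We prove an inequality, valid for all $g_0$ and $\kappa$, that bounds the coherence such an observer can detect between two coherent states a distance $d$ apart. In strong coupling the bound is $\exp(-\kappa d^3/6g_0)$, and an explicit pulse sequence attains it. For a large photon number $N$, the limits depend only on $\mu=2\kappa N^{3/2}/3g_0$. The least error in reading the photon parity, or in preparing a cat state, is $(1-e^{-2\mu})/2$. To first order in $\mu$, the least error is $\mu$ for photon counting and $2\mu$ for both the QND parity measurement and the quantum phase gate.

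## I. Introduction

A cavity is strongly coupled when an atom exchanges a photon with it long before the photon escapes, so that $g_0\gg\kappa$. Poulin (2014) reviews the QND detection of a photon and the quantum phase gate in this regime. He names decoherence as the obstacle to further progress, and feedback as a possible remedy. This raises a quantitative question. If the control of the atom is perfect, how many photons can be counted, or used in a gate, at a given $g_0/\kappa$?

A simple picture suggests the answer. The atomic dipole is bounded, so it moves the field amplitude at a speed of at most $g_0/2$. Two field components a distance $d$ apart must be brought together before they can interfere, and they approach each other at a speed of at most $g_0$. Meanwhile their coherence decays at the rate $\kappa d(t)^2/2$. The accumulated exponent is at least $\kappa d^3/6g_0$. The parity of $N$ photons is an interference between opposite amplitudes, for which $d=2\sqrt N$.

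This picture assumes that the field stays close to coherent states. A protocol could instead squeeze it, entangle it with a memory, or try to correct the losses as they occur. We prove that none of this helps, and we construct a protocol that reaches the limit.

## II. A Brief History

Nogues et al. (1999) and Rauschenbeutel et al. (1999) realized QND detection and the phase gate for one photon with a $2\pi$ Rabi pulse. Dispersive Ramsey interferometry then revealed the birth and death of a photon (Gleyzes et al., 2007) and counted several photons (Guerlin et al., 2007). Superconducting circuits now track the parity (Sun et al., 2014) and read the photon number bit by bit (Curtis et al., 2021).

The decoherence rate $\kappa d^2/2$ is well known (Walls and Milburn, 1985; Brune et al., 1996). The work closest to ours applies it to the resonant interaction (Gea-Banacloche, 1993; Meunier et al., 2006). Meunier et al. identified $\kappa N^{3/2}/g_0$ as the parameter that governs the decoherence of Rabi revivals. Assemat et al. (2019) used the half revival, at time $\pi\sqrt N/g_0$, to prepare cat states and read their parity faster than the dispersive method allows. The usual semiclassical estimate of the decoherence exponent for that scheme is $\pi\kappa N^{3/2}/g_0$. We show that the optimum is $\tfrac43\kappa N^{3/2}/g_0$, smaller by a factor $3\pi/4\approx2.4$.

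Those studies analyze particular protocols. A recent paper (arXiv:2612.08274) bounds the duration of parity-mapping pulses that act within the Jaynes-Cummings doublets. The difficulty of verifying large superpositions has also been studied in terms of measurement precision (Sekatski, Gisin, and Sangouard, 2014) and circuit complexity (Aaronson, Atia, and Susskind, 2020). To our knowledge, no earlier result gives the least loss-induced error over all protocols.

## III. The Atom-Cavity System

The atom has two levels $g$ and $e$ coupled to the mode, and an uncoupled level $i$. With $\hbar=1$, $\hat n=a^\dagger a$ and $\sigma_-=|g\rangle\langle e|$, the evolution is

$$\dot\rho=-i[H,\rho]+\kappa\left(a\rho a^\dagger-\tfrac12\{\hat n,\rho\}\right),\qquad H=g_0(a\sigma_++a^\dagger\sigma_-).\tag{1}$$

The escaped photons are not detected. The atom together with an arbitrary memory is called the *controller*. A *protocol* is a finite sequence of instantaneous operations on the controller, separated by intervals of evolution (1). Its total duration $T$ is arbitrary but fixed in advance. Outcomes can be kept in the memory, so we may take the operations to be unitary, the initial controller state to be pure, and all measurements to occur at the end.

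This class includes Ramsey pulses, feedback, and the replacement of one atom by the next. Detuning, reduced coupling, continuous drives and atomic decay are limits of such protocols, so our lower bounds cover them. A classical field injected into the cavity becomes a drive on the atom in a displaced frame. The bounds on readout therefore cover injected fields as well.

A protocol with outcome $r$ measures the initial field with positive operators $M_r$ that sum to one. Our first result holds without approximation.

**Theorem 1.** *For every protocol and all coherent states $|\alpha\rangle$, $|\beta\rangle$ with $d=|\alpha-\beta|$,*

$$\sum_r|\langle\beta|M_r|\alpha\rangle|\le e^{-\Phi(d)},\qquad \Phi(d)=\int_0^d\frac{\kappa x^2\,dx}{2g_0+\kappa x}.\tag{2}$$

The left side bounds the contrast of any fringe that the atoms can reveal in the superposition $|\alpha\rangle+e^{i\phi}|\beta\rangle$. For $g_0=0$, the right side is the overlap $e^{-d^2/2}$. For $\kappa d\ll g_0$, we have $\Phi(d)\simeq\kappa d^3/6g_0$.

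We consider the following tasks. Apart from cat preparation, each error is the worst case over pure inputs with at most $N$ photons.

- **Counting and parity readout.** The error is the probability of a wrong answer for a Fock state. The field may be destroyed.
- **QND counting and QND parity.** The input has definite photon number or definite parity, respectively. Success requires the right answer and that the field be found in its initial state.
- **Cat preparation.** The error is the infidelity in preparing the normalized state $|\sqrt N\rangle_{\rm coh}+|-\sqrt N\rangle_{\rm coh}$ from the vacuum.
- **Phase gate.** The error is the infidelity with the gate

$$U=|i\rangle\langle i|\otimes e^{i\theta\hat n}+|g\rangle\langle g|\otimes e^{i(\theta+\pi)\hat n},\tag{3}$$

where the constant $\theta$ may be chosen freely. For $\theta=0$ and $N=1$, this is the gate of the $2\pi$ pulse.

**Theorem 2.** *Let $N\to\infty$ with $\mu=2\kappa N^{3/2}/3g_0>0$ fixed. Every limit point of the least error over all protocols lies between the bounds of Table 1.*

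**Table 1.** Least errors for large photon number.

| Task | Lower bound | Upper bound | Small $\mu$ |
|---|---|---|---|
| Parity readout | $\frac12(1-e^{-2\mu})$ | $\frac12(1-e^{-2\mu})$ | $\mu$ |
| Cat preparation | $\frac12(1-e^{-2\mu})$ | $\frac12(1-e^{-2\mu})$ | $\mu$ |
| Counting | $\frac12(1-e^{-2\mu})$ | $1-e^{-\mu}$ | $\mu$ |
| QND parity | $\min\{\frac15,\frac12(1-e^{-4\mu})\}$ | $1-e^{-2\mu}$ | $2\mu$ |
| Phase gate | $\frac12(1-e^{-4\mu})$ | $1-e^{-2\mu}$ | $2\mu$ |
| QND counting | $\frac12(1-e^{-2\mu})$ | $1-e^{-2\mu}$ | between $\mu$ and $2\mu$ |

Section IV proves Theorem 1. Section V proves the upper bounds of Table 1, and Sections VI to VIII prove the lower bounds. Unless stated otherwise, $o(1)$ refers to the limit in Theorem 2.

## IV. Origins of the Decoherence Bound

We will show that a quadrature of the escaped light distinguishes the two field components, whatever the controller does. The tool is an exponential weight, in the manner of Combes and Thomas (1973).

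Cut the protocol into short steps, with the control operations at step boundaries. A step of length $h$ applies $e^{-iHh}$. It then mixes the cavity with a fresh vacuum mode $b_k$ on a beam splitter of transmission $\tau=e^{-\kappa h}$. Let $V$ be the resulting isometry into field, controller and environment.

As the steps shrink, this model converges to (1) in trace norm. Indeed, the generators are bounded on the invariant sectors of bounded excitation number, where the Lie product formula applies. Contractivity extends the convergence to all trace-class operators.

We work with vectors whose photon-number amplitudes decay faster than any exponential. This dense space contains the coherent states. It is preserved by every step and by all the exponentials used below.

**Lemma 1.** *Let $p(t)$ be a continuous complex function, let $\dot\lambda=\kappa(p+\lambda/2)$, and put*

$$S=\frac\kappa2\int_0^T|p|^2dt+g_0\int_0^T|\lambda|\,dt.$$

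*There is a quadrature $X$ of the environment, depending only on $p$, such that for every field-controller vector $\psi$,*

$$\big\|e^{\pm X}e^{\pm\lambda(T)^*a}V\psi\big\|^2\le e^{S}\,\big\|e^{\pm\lambda(0)^*a}\psi\big\|^2.\tag{4}$$

Here $S$ and $\lambda$ stand for their discrete approximations, in which either end value of $\lambda$ can be fixed exactly. Our conclusions concern only the channel, so they survive the limit $h\to0$.

*Proof.* We treat the upper sign; the lower one follows from $(p,\lambda)\to(-p,-\lambda)$.

For a constant $\lambda$, we have $e^{\lambda^*a}He^{-\lambda^*a}=H+g_0\lambda^*\sigma_-$. Thus $\varphi=e^{\lambda^*a}e^{-iHt}\psi$ obeys

$$\frac{d}{dt}\|\varphi\|^2=2g_0\,\mathrm{Im}\big(\lambda^*\langle\varphi|\sigma_-|\varphi\rangle\big)\le g_0|\lambda|\,\|\varphi\|^2,\tag{5}$$

because $|\langle\varphi|\sigma_-|\varphi\rangle|\le\|\varphi\|^2/2$. Unitaries on the controller commute with the weight and leave this norm unchanged.

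For the beam splitter $B_k$, the relation $b_k|0\rangle=0$ gives

$$e^{\lambda_k^*a+f_k^*b_k}B_k(\psi\otimes|0\rangle)=B_k\big(e^{\lambda_{k-1}^*a}\psi\otimes|0\rangle\big),\qquad \lambda_{k-1}=\sqrt\tau\,\lambda_k+\sqrt{1-\tau}\,f_k.$$

Choose $f_k=-\sqrt{\kappa h}\,p(t_k)$. The recursion then converges to the stated equation for $\lambda$. Weights on earlier environment modes commute with later steps. Iterating backward therefore gives

$$\big\|e^{\lambda(T)^*a+\sum_k f_k^*b_k}V\psi\big\|^2\le e^{g_0\int|\lambda|}\,\big\|e^{\lambda(0)^*a}\psi\big\|^2.$$

Finally, set $X=\frac12\sum_k(f_k^*b_k+f_kb_k^\dagger)$. Normal ordering gives

$$\|e^X\Psi\|^2=e^{\sum_k|f_k|^2/2}\,\big\|e^{\sum_k f_k^*b_k}\Psi\big\|^2,$$

and $\sum_k|f_k|^2\to\kappa\int|p|^2$. ∎

**Proof of Theorem 1.** We may take $\alpha-\beta=d>0$; otherwise multiply $p$ and $\lambda$ by the phase of $\alpha-\beta$. Let $p$ follow the fastest approach of the two components,

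$$p(0)=d,\qquad \dot p=-g_0-\kappa p/2,\tag{6}$$

until it reaches zero, and let it remain zero afterwards. Choose $\lambda(T)=0$. Then $\lambda\le0$, and $\lambda$ vanishes once $p$ does. The two differential equations give $\frac{d}{dt}(\lambda p)=\kappa p^2+g_0|\lambda|$. Integrating, we find

$$S+\lambda(0)\,d=-\frac\kappa2\int_0^Tp^2dt.\tag{7}$$

Write $\Psi_\alpha=V|\alpha\rangle$, leaving the initial controller state implicit. Any operator $O$ on field and controller commutes with $X$. If $\|O\|\le1$, then

$$|\langle\Psi_\beta|O|\Psi_\alpha\rangle|\le\|e^{-X}\Psi_\beta\|\,\|e^{X}\Psi_\alpha\|\le e^{S+\lambda(0)d},$$

by (4) and $e^{\lambda^*a}|\alpha\rangle=e^{\lambda^*\alpha}|\alpha\rangle$. The channel $\Lambda$ from the initial field to the final field and controller therefore satisfies

$$\big\|\Lambda(|\alpha\rangle\langle\beta|)\big\|_1\le\exp\Big(-\frac\kappa2\int_0^Tp^2dt\Big).\tag{8}$$

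The left side of (2) is at most this trace norm. Once the outcome is stored, we may wait without changing $M_r$, so we may assume that $p$ reaches zero before $T$. Changing variables from $t$ to $p$ turns the exponent into $-\Phi(d)$. ∎

We also need a version in which the final field is projected onto a coherent state $|\gamma\rangle$. Since $\|e^{-\lambda a^\dagger}|\gamma\rangle\|^2=e^{|\lambda|^2-2\mathrm{Re}\,\lambda^*\gamma}$, equation (4) gives

$$\big\|e^{\pm X}\langle\pm\gamma|V\psi\big\|^2\le e^{S+|\lambda(T)|^2-2\mathrm{Re}\,\lambda(T)^*\gamma}\,\big\|e^{\pm\lambda(0)^*a}\psi\big\|^2.\tag{9}$$

Take $p=0$, and let $\lambda(0)$ be the phase factor of $\gamma-\alpha$. For amplitudes of order $\sqrt N$ and $T=O(\sqrt N/g_0)$, we have $\kappa T\sqrt N\to0$. This yields a speed limit:

$$\big\|\langle\gamma|V|\alpha\rangle\big\|^2\le\exp\big(g_0T-2|\gamma-\alpha|+1+o(1)\big).\tag{10}$$

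## V. Essential Transfer Pulses

The bound suggests moving every field amplitude straight to the origin at full speed. We do this by making the atom act as a beam splitter between the cavity and a register. Law and Eberly (1996) move photons through an atom one complete Rabi pulse at a time. We instead alternate short pulses, using the averaging principle of Haeberlen and Waugh (1968).

**Lemma 2.** *There are protocols that transfer any state of at most $N$ photons from the cavity to an empty register, or back. Up to a trace-norm error $o(1)$, each acts as a pure loss of transmission $\eta$, with $N\ln(1/\eta)\to\mu$. The error is uniform over inputs, including those entangled with another system.*

*Proof.* Give the register levels $|0\rangle,\dots,|N\rangle$ and the lowering operator $m|k\rangle=\sqrt k\,|k-1\rangle$. All the evolutions below remain in the sector with at most $N$ quanta in total.

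*The ideal beam splitter.* Consider $H_b=iG(t)(m^\dagger a-a^\dagger m)$ together with the cavity loss. This evolution is linear and passive, so it is determined by the single-photon amplitudes in the cavity and the register:

$$\dot c_1=-\kappa c_1/2-Gc_2,\qquad \dot c_2=Gc_1.$$

Writing $(c_1,c_2)=w(\cos\vartheta,\sin\vartheta)$, we obtain

$$\dot w=-\tfrac\kappa2w\cos^2\vartheta,\qquad G=\dot\vartheta-\tfrac\kappa2\sin\vartheta\cos\vartheta.$$

Define

$$s=1+2\sqrt{\ln N},\qquad y=\sqrt N\sin\vartheta+s,\qquad v=\frac{g_0}2-\frac\kappa4(\sqrt N+s).$$

For large $N$, $v$ is positive. Sweep $\vartheta$ from $0$ to $\pi/2$, or back, at the rate $|\dot\vartheta|=v/y$. Then $|G|\,y\le g_0/2$ throughout, and the duration is $(\sqrt N+\pi s/2)/v$. The initially occupied mode ends empty. The other receives the state after a pure loss with

$$\ln\frac1\eta=\kappa\int\cos^2\vartheta\,dt=\frac\kappa v\Big(\frac{\sqrt N}3+\frac{\pi s}4\Big).\tag{11}$$

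Hence $N\ln(1/\eta)\to\mu$.

*Limiting the coupling.* Replace $\sqrt k$ in $m$ by $\min(\sqrt k,y)$, and call the resulting Hamiltonian $\tilde H$. The difference $\Delta=H_b-\tilde H$ satisfies $\|\Delta\|\le2N|G|$ and $\Delta=\Delta Q$, where $Q$ projects onto $k>y^2-1$.

In the ideal evolution $\rho(t)$, the distribution of $k$ is a mixture of binomials with means at most $\nu=N\sin^2\vartheta$. The Chernoff bound gives $P(k\ge(\sqrt\nu+z)^2)\le e^{-z^2}$ for $z\ge0$. Since $y^2-1\ge(y-1)^2$, it follows that

$$\mathrm{Tr}\,Q\rho\le e^{-(s-1)^2}=N^{-4}.$$

By Duhamel's formula, the two final states differ in trace norm by at most

$$\int\|[\Delta,\rho]\|_1\,dt\le4N\int|G|\sqrt{\mathrm{Tr}\,Q\rho}\,dt\le\frac8N,$$

where we used $\int|G|\,dt\le\pi/2+\kappa T/4\le2$ for large $N$.

*Realization with one atom.* We have $\tilde H=\sum_kh_k\,a\,|k\rangle\langle k-1|+\text{h.c.}$, with $|h_k|\le g_0/2$. Each coefficient can be written as $h_k=\frac{g_0}4(e^{i\phi_k}+e^{i\phi'_k})$. Thus $\tilde H$ is the average of four Hamiltonians of the form

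$$g_0\sum_ke^{i\phi_k}a\,|k\rangle\langle k-1|+\text{h.c.},\tag{12}$$

in which $k$ runs over the even values only or the odd values only.

The pairs $(k-1,k)$ in (12) are disjoint. Encode the two members of each pair as the atom-memory states $|g\rangle|k\rangle$ and $e^{-i\phi_k}|e\rangle|k\rangle$. Encode any unpaired level $j$ as $|i\rangle|j\rangle$. In this encoding, (12) is exactly the Hamiltonian $H$ of (1).

A change of encoding is a unitary operation on the controller. Cycling rapidly through the four encodings reproduces the lossy evolution under $\tilde H$ to any accuracy, by the product formula in finite dimension. ∎

The upper bounds of Table 1 now follow.

- **Counting.** Transfer the field and measure the register. The result is correct with probability at least $\eta^N\to e^{-\mu}$.
- **Parity readout.** The same measurement has parity contrast $(2\eta-1)^n\ge(2\eta-1)^N\to e^{-2\mu}$.
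- **Cat preparation.** Prepare the cat in the register, truncated at $N+N^{2/3}$ quanta, and transfer it to the cavity. Its coherence is multiplied by $e^{-2N(1-\eta)}\to e^{-2\mu}$, while its amplitudes shift by $o(1)$.
- **QND measurements and the gate.** Transfer the field, perform the operation in the memory, and transfer it back. The Kraus operator for no loss in either transfer is $\eta^{\hat n}$ times the ideal operation. The fidelity is therefore at least $\eta^{2N}\to e^{-2\mu}$.

## VI. Counting Photons

Send a Poisson-distributed photon number $n$, of mean $\alpha^2$, into any counter with integer outcome $r$. Averaging over the phase of a coherent state gives

$$\mathbb E\,e^{i\phi(n-r)}=\sum_re^{-i\phi r}\int_0^{2\pi}\frac{d\xi}{2\pi}\,\langle\alpha e^{i\xi}|M_r|\alpha e^{i(\xi+\phi)}\rangle.$$

Theorem 1 then bounds the characteristic function of the counting error, for all values of the parameters:

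$$\big|\mathbb E\,e^{i\phi(n-r)}\big|\le\exp\big[-\Phi\big(2\alpha|\sin(\phi/2)|\big)\big].\tag{13}$$

At $\phi=\pi$, this says that the parity of $r$ is wrong with probability at least $\frac12(1-e^{-\Phi(2\alpha)})$.

Now choose $\alpha^2=N-N^{2/3}$ and write $D=2\alpha$. By Chebyshev's inequality, the probability of more than $N$ photons tends to zero. Also $\Phi(D)\to2\mu$. This proves the lower bounds for parity readout, counting and QND counting.

In particular, fix a tolerated error $0<\varepsilon<1/2$. As $g_0/\kappa\to\infty$, the largest photon number up to which parity can be read is

$$N_{\max}\sim\left(\frac{3g_0}{4\kappa}\ln\frac1{1-2\varepsilon}\right)^{2/3}.\tag{14}$$

Equation (13) also limits the resolution far beyond this range. Use $|\mathbb E\,e^{i\phi(n-r)}|\ge1-\frac12\phi^2\,\mathrm{Var}(n-r)$, and choose $\phi$ so that $2\alpha\sin(\phi/2)=(6g_0/\kappa)^{1/3}$. In the limit $\alpha^2\gg(g_0/\kappa)^{2/3}\gg1$, we obtain

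$$\mathrm{Var}(n-r)\ge\big(c-o(1)\big)\,\alpha^2\,(\kappa/g_0)^{2/3},\qquad c=2(1-e^{-1})\,6^{-2/3}\approx0.38.\tag{15}$$

## VII. Cat States and QND Measurement of Parity

Separating two field components costs as much coherence as bringing them together. The relevant path is the fastest separation,

$$q(T)=D,\qquad \dot q=g_0-\kappa q/2,\tag{16}$$

continued backward in time until it reaches zero, and set to zero before that. If $\dot\lambda=\kappa(q+\lambda/2)$, then wherever $q>0$,

$$\frac{d}{dt}(\lambda q)=\kappa q^2+g_0\lambda.\tag{17}$$

Let $F=|\alpha\rangle\langle-\alpha|+|-\alpha\rangle\langle\alpha|$ be the fringe observable, where $\alpha^2/N\to1$ and $D=2\alpha$. Fix $0<\delta<1$ and put $t_\delta=(1-\delta)D/g_0$.

**Lemma 3.** *Let $\Lambda_2$ be the channel on field and controller produced by any protocol of duration $t_\delta$. Then*

$$\|\Lambda_2^\dagger(F)\|\le e^{-2\mu(1-\delta^3)}+o(1).\tag{18}$$

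*Proof.* Take $T=t_\delta$ and $p=q$ in Lemma 1. Then $q(0)=\delta D(1+o(1))$ and

$$W=\frac\kappa2\int_0^Tq^2dt\to2\mu(1-\delta^3).$$

Choose $\lambda(0)=\ell_0\in\{0,1\}$. Then $\lambda\ge0$ and $\lambda(T)=\ell_0+o(1)$, because $\kappa\int q\,dt=O(N^{-1/2})$. Integrating (17) gives $S-\lambda(T)D=-W-\ell_0q(0)$.

Define $A_\pm=e^{\pm X}\langle\pm\alpha|V$. These operators do not depend on $\ell_0$, and (9) becomes

$$\|A_\pm\psi\|^2\le e^{-W-\ell_0q(0)+\ell_0^2+o(1)}\,\|e^{\pm\ell_0a}\psi\|^2.$$

The choice $\ell_0=0$ gives $\|A_\pm\|^2\le e^{-W+o(1)}$.

For $\ell_0=1$, let $x=(a+a^\dagger)/2$ and note that $\|e^{\pm a}\psi\|=e^{-1/4}\|e^{\pm x}\psi\|$. Since $q(0)\to\infty$, we get $\|A_\pm\psi\|\le o(1)\,\|e^{\pm x}\psi\|$. This extends to the whole domain of $e^{\pm x}$, for which the finite Fock superpositions form a core. If $P_\pm$ projects onto $\pm x>0$, it follows that $\|A_\pm P_\mp\|\to0$.

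Consequently,

$$\Lambda_2^\dagger(F)=A_-^\dagger A_++A_+^\dagger A_-=P_-A_-^\dagger A_+P_++\text{h.c.}+o(1).$$

The main term is block off-diagonal, so its norm is at most $\|A_-\|\,\|A_+\|$. ∎

**Cat preparation.** Let $|C_\pm\rangle=(|\alpha\rangle\pm|-\alpha\rangle)/\sqrt2$, whose norms tend to one. A preparation protocol can always be lengthened by first waiting in the vacuum, so Lemma 3 applies to its final stretch. Since

$$|C_+\rangle\langle C_+|=\tfrac12\big(|\alpha\rangle\langle\alpha|+|-\alpha\rangle\langle-\alpha|+F\big),$$

the fidelity is at most $\frac12(1+e^{-2\mu(1-\delta^3)})+o(1)$. Letting $\delta\to0$ proves the lower bound.

**QND parity.** Take $\alpha^2=N-N^{2/3}$, so that truncation to $N$ photons changes $|C_\pm\rangle$ by $o(1)$. Let the protocol have error $\varepsilon$. There are two cases.

First suppose that $T\ge2t_\delta$. Split the channel as $\Lambda=\Lambda_2\Lambda_1$, where $\Lambda_2$ covers the last interval of length $t_\delta$. Both cats are preserved with probability at least $1-\varepsilon-o(1)$, and $F=|C_+\rangle\langle C_+|-|C_-\rangle\langle C_-|$. Hence

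$$2(1-2\varepsilon)-o(1)\le\mathrm{Tr}\,F\Lambda(F)\le\|\Lambda_2^\dagger(F)\|\,\|\Lambda_1(F)\|_1\le2e^{-4\mu(1-\delta^3)}+o(1).$$

The last step uses (18) for $\Lambda_2$ and (8) for $\Lambda_1$, which lasts at least $t_\delta$.

Now suppose that $T<2t_\delta$. By (10), $\|\langle-\alpha|V|\alpha\rangle\|\to0$. Separate the successful part of each output:

$$V|C_\pm\rangle=|C_\pm\rangle\otimes G_\pm+R_\pm.$$

Up to $o(1)$, we have $\|G_\pm\|^2\ge1-\varepsilon$ and $\|R_\pm\|^2\le\varepsilon$. The vectors $G_+$ and $G_-$ are orthogonal because they carry different outcomes. Using $|\alpha\rangle=(|C_+\rangle+|C_-\rangle)/\sqrt2$, we find

$$\|\langle-\alpha|V|\alpha\rangle\|\ge\tfrac12\|G_+-G_-\|-\sqrt{2\varepsilon}-o(1)\ge\sqrt{\tfrac{1-\varepsilon}2}-\sqrt{2\varepsilon}-o(1).$$

This forces $\varepsilon\ge\frac15-o(1)$. Combining the two cases and letting $\delta\to0$ gives the bound in Table 1.

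## VIII. Quantum Phase Gate

The two branches of the gate (3) rotate the field by angles that differ by $\pi$. For one control state, therefore, the gate sends $|\alpha\rangle$ to $|u\alpha\rangle$, with $|u|=1$ and $\mathrm{Re}\,u\le0$. Fix that control state, and let $\Lambda$ be the channel that the protocol induces on the field.

Use the inputs $(|\alpha\rangle+e^{i\phi}|-\alpha\rangle)/\sqrt2$ with $\alpha^2=N-N^{2/3}$, and average the field fidelity over $\phi$. Four population terms survive the average, and together they contribute at most $\frac12+o(1)$. Two conjugate coherence terms also survive. The gate error thus satisfies

$$1-\varepsilon\le\tfrac12+\tfrac12K+o(1),\qquad K=\big|\langle u\alpha|\Lambda(|\alpha\rangle\langle-\alpha|)|-u\alpha\rangle\big|.\tag{19}$$

If $T<1.2\,D/g_0$, then $K\to0$ by (10), since $2|u\alpha-\alpha|\ge\sqrt2\,D$.

Otherwise, for large $N$, the approach (6) from $d=D$ and the separation (16) each fit within $[0,T]$. They may overlap in time. Call these paths $p_1$ and $q$. Let $\lambda_1$ and $\lambda_2$ be their weights, with $\lambda_1(T)=0$ and $\lambda_2(0)=0$, and let $S_1$ and $S_2$ be the corresponding values of $S$.

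Apply Lemma 1 to

$$p=p_1+uq,\qquad \lambda=\lambda_1+u\lambda_2.$$

Because $p_1,q\ge0$ and $\mathrm{Re}\,u\le0$, we have $|p|^2\le p_1^2+q^2$. Also $|\lambda|\le|\lambda_1|+\lambda_2$, so $S\le S_1+S_2$.

Insert $e^{-X}e^{X}$ into the inner product that defines $K$. The Cauchy-Schwarz inequality and (9) give

$$\ln K\le\big[S_1+\lambda_1(0)D\big]+\big[S_2-\lambda_2(T)D\big]+\lambda_2(T)^2.$$

By (7), the first bracket is $-\Phi(D)\to-2\mu$. By (17), the second is $-\frac\kappa2\int q^2dt\to-2\mu$. The last term is $O(1/N)$. Hence $K\le e^{-4\mu}+o(1)$, and (19) gives

$$\varepsilon\ge\tfrac12(1-e^{-4\mu})-o(1).$$

This completes the proof of Theorem 2. ∎

## IX. Discussion

For many photons, the strong coupling condition $g_0\gg\kappa$ must be replaced by $g_0\gg\kappa N^{3/2}$. This parameter was known to govern one particular experiment, the Rabi revival. We have shown that it governs every protocol built on the coupling (1), and have found the optimal constants. Feedback, error correction and an ideal quantum computer attached to the atom cannot improve them.

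As an example, take $g_0/2\pi=25$ kHz and a photon lifetime of 130 ms, so that $g_0/\kappa\approx2\times10^4$. For a Poisson field, (13) requires a parity error above 1% at a mean of 50 photons, and above 30% at a mean of 600. With several identical atoms in the mode at once, (5) holds with $g_0$ multiplied by their number, and so does Theorem 1.

The results have the following limits.

- The optimum is exact at every $\mu$ for parity readout and cat preparation. For counting, QND parity and the gate, the bounds agree only to first order in $\mu$.
- A factor of two remains open for QND counting, and we give no protocol that matches (15).
- The QND parity bound requires the field to be returned without a phase rotation. The gate bound allows any fixed rotation.
- The optimal protocol assumes fast, noiseless control and a memory of about $\log_2N$ qubits. The environment is at zero temperature.

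Poulin (2014) closes by asking how the action of the apparatus is related to that of the environment. Theorem 1 gives a quantitative relation within ordinary quantum theory. The apparatus needs a minimum time to bring two field components together, and the environment records their difference throughout that time. For separations well beyond $(6g_0/\kappa)^{1/3}$, no measurement made through the atom can tell their superposition from a mixture with appreciable advantage.
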